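# A Short Proof of the Bedford–Kim Theorem on Families of Rational Surface Automorphisms

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** Rational surfaces are among the few compact complex surfaces on which an automorphism can have positive entropy (Cantat [C]). Bedford and Kim [BK] discovered that such automorphisms occur in families with any number of parameters. We give a proof of their main theorem in which no blowup is ever computed.

As in [BK], a birational map $f$ of $\mathbf P^2$ is called an *automorphism* if $f_{\mathcal X}:=\pi^{-1}\circ f\circ\pi$ is biregular for some iterated blowup $\pi:\mathcal X\to\mathbf P^2$. Its *entropy* is the topological entropy of $f_{\mathcal X}$. The maps in question are

$$f(x,y)=\bigl(y,\,-x+cy+P(y)\bigr),\qquad P(y)=\frac1{y^k}+\sum_{\substack{2\le \ell\le k-2\\ \ell\ \mathrm{even}}}\frac{a_\ell}{y^\ell},\tag{0.1}$$

and $c$ is taken from the nonempty set

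$$C_n=\{2\cos(j\pi/n):\ 0<j<n,\ (j,n)=1,\ j\ \text{odd}\}.$$

We check in §2 that this is the set $C_n$ of [BK].

**Theorem 1** (Bedford–Kim). *Let $n\ge2$, let $k\ge2$ be even, and let $c\in C_n$. For arbitrary $a_\ell\in\mathbf C$, the map (0.1) is an automorphism. Its entropy is $\log\lambda_{n,k}$, where $\lambda_{n,k}$ is the largest root of*

$$\chi_{n,k}(t)=t^n-k(t^{n-1}+\cdots+t)+1.\tag{0.2}$$

The proof in [BK] specifies $n(2k+1)$ centers of blowup and follows $f$ through the coordinate charts at each level. It then evaluates an intersection determinant in order to split $\mathrm{Pic}(\mathcal X)$ orthogonally. This extends Takenawa's treatment [T] of the Hietarinta–Viallet map [HV], which is the case $n=3$, $k=2$. Déserti and Grivaux [DG] handle related maps by gluing conditions for explicit towers of blowups. When all $a_\ell$ vanish, the growth rate of degrees was also found in [KMT] for $n=3$ and in [MWRG] for $n=2$.

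Here $\mathcal X$ is chosen by a minimality property, and its centers, charts and intersection matrix are not needed. There is one calculation, the expansion of $f,\dots,f^{n+1}$ along the line $\{y=0\}$ in the original coordinates. It gives both the automorphism and the polynomial (0.2). Otherwise we use only textbook facts about surfaces, the Gromov–Yomdin theorem and the Perron–Frobenius theorem. The price is that we do not obtain the explicit description of $\mathcal X$, which [BK] uses for its later results on $\mathrm{Aut}(\mathcal X)$.

Several of the ideas come from discrete integrable systems. The expansion is the singularity confinement test of [GRP]. It was carried out in [HV] for $n=3$, $k=2$, and in [MWRG, §1] and [SMWG, §1] for $n=2$. That confinement yields an automorphism is a known principle: it is stated in [MWRG, §3], where its formulation is credited to [TEGORS]. We prove it in full, by an argument with $(-1)$-curves of a kind familiar from minimal resolutions of Cremona maps (compare [Bl]). Reading the entropy from the zeros and poles of a coordinate is Halburd's idea [H], and doing so in a quotient of the Picard group is due to [MWRG]. Our contribution is to make from these ideas a short, complete proof for the whole family.

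The surface is obtained in §1, the expansion in §2, and the entropy in §3. In §4 we observe that the same proof covers maps whose jacobian is not 1.

**§1. Existence of $\mathcal X$.** Surfaces are smooth, complex and projective, and curves are irreducible. A birational map $h$ between surfaces is defined outside a finite set. For a curve $C$, we write $h(C)$ for the closure of the image of the part of $C$ where $h$ is defined. We call $C$ *exceptional* for $h$ if $h(C)$ is a point. There are finitely many such curves. For any other curve we have $(g\circ h)(C)=g(h(C))$ for every birational map $g$.

We use three standard facts (see [Be, Chapter II]).

(a) Given finitely many birational maps $h_i$ with source $\mathcal X$, there is an iterated blowup $q:\mathcal Y\to\mathcal X$ such that every $h_i\circ q$ is a morphism.

(b) A birational morphism $p:\mathcal Y\to\mathcal X$ is an iterated blowup, and the number of blowups is the difference of the Picard ranks. Consequently $p^{-1}$ has no exceptional curves. An exceptional curve $F$ of $p$ is smooth and rational with $F^2\le-1$, and any other curve $F\subset\mathcal Y$ satisfies $p(F)^2\ge F^2$.

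(c) A smooth rational curve $F$ with $F^2=-1$ can be blown down, and a morphism of surfaces which is constant on $F$ factors through the blowdown.

**Lemma 1.1.** *Let $h$ be a birational map of a surface $\mathcal X$ to itself. If $h$ has no exceptional curve of self-intersection $\ge-1$, then $h$ is biregular.*

*Proof.* By (a), choose an iterated blowup $q:\mathcal Y\to\mathcal X$, with as few blowups as possible, such that $p=h^{-1}\circ q$ is a morphism. Suppose that there is at least one blowup, and let $F$ be the curve created by the last one. By (c) and minimality, $p(F)$ is a curve. It is exceptional for $h$, because $h(p(F))=q(F)$ is a point. But $p(F)^2\ge F^2=-1$ by (b), contrary to the hypothesis.

Thus $h^{-1}$ is a morphism. Its source and target have the same Picard rank, so it is an isomorphism by (b). $\square$

**Proposition 1.2.** *Let $f$ be a birational map of $\mathbf P^2$. Suppose that for each exceptional curve $C$ of $f$ there is an integer $m(C)\ge1$ such that $C$ is not exceptional for $f^{m(C)}$. Then $f$ is an automorphism.*

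*Proof.* Call an iterated blowup $\pi:\mathcal X\to\mathbf P^2$ *admissible* if

$$C^{(s)}:=(\pi^{-1}\circ f^s)(C)$$

is a curve for every exceptional curve $C$ of $f$ and all $0\le s\le m(C)$. By (a), there is a $\pi$ for which the finitely many maps $f^{-s}\circ\pi$ involved are morphisms. By (b), such a $\pi$ is admissible. Now fix an admissible $\pi$ with as few blowups as possible.

Let $F$ be an exceptional curve of $f_{\mathcal X}$. We make three observations.

1. $F\ne C^{(s)}$ for $s<m(C)$, since $f_{\mathcal X}(C^{(s)})=C^{(s+1)}$ is a curve.
2. $\pi(F)$ is a point. Otherwise $C=\pi(F)$ would be a curve for which $f(C)=\pi(f_{\mathcal X}(F))$ is a point, and we would have $F=C^{(0)}$.
3. $F\ne C^{(m(C))}$, since $\pi(C^{(m(C))})=f^{m(C)}(C)$ is a curve.

By (b), $F$ is smooth and rational with $F^2\le-1$. If $F^2=-1$, then $\pi$ factors through the blowdown of $F$ by (c). Since $F$ is none of the $C^{(s)}$, they all remain curves after this blowdown, and we obtain an admissible surface with fewer blowups. Hence $F^2\le-2$, and Lemma 1.1 applies to $f_{\mathcal X}$. $\square$

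**§2. Orbit of the exceptional line.** Let $f$ be as in Theorem 1. We identify $(x,y)$ with $[1:x:y]$ and keep the notation of [BK]: $\Sigma_0$ is the line at infinity, $\Sigma_1=\{x=0\}$ and $\Sigma_2=\{y=0\}$. Since $f^{-1}(x,y)=(-y+cx+P(x),\,x)$, we have an isomorphism

$$f:\mathbf C^2-\Sigma_2\longrightarrow\mathbf C^2-\Sigma_1.\tag{2.1}$$

At a general point of $\Sigma_0$ we have $f[0:x:y]=[0:y:-x+cy]$. Thus no curve other than $\Sigma_2$ is exceptional for $f$.

Let $A(x,y)=(y,-x+cy)$, and write $c=2\cos\theta$ with $\theta=j\pi/n$ as in the definition of $C_n$. The eigenvalues $e^{\pm i\theta}$ of $A$ are distinct, and $j$ is odd, so $A^n=-I$. The numbers $u_s=\sin(s\theta)/\sin\theta$ satisfy $u_{s+1}=cu_s-u_{s-1}$. Since $(j,n)=1$, we obtain

$$A^s(-1,0)=(u_{s-1},u_s),\qquad u_s\ne0\ \text{ for }0<s<n.\tag{2.2}$$

In [BK, (1.3)], $C_n$ is selected from all the values $2\cos(j\pi/n)$ with $(j,n)=1$ by the condition $w_1\cdots w_{n-2}=1$, where $w_1=c$ and $w_{s+1}=c-1/w_s$. As $w_s=u_{s+1}/u_s$, this product equals $u_{n-1}=(-1)^{j+1}$. So the two definitions agree.

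Write $f^s=(x_s,y_s)$, so that $x_{s+1}=y_s$. We use $O(y^m)$ for a rational function of $(x,y)$, or a pair of them, whose order along $\Sigma_2$ is at least $m$.

**Lemma 2.1.** *Each of $y_1,\dots,y_{n-1}$ has a pole of order exactly $k$ along $\Sigma_2$, and $f^{n+1}(\Sigma_2)=\Sigma_1$.*

*Proof.* We show by induction that

$$f^s(x,y)=A^s\bigl(x-P(y),\,y\bigr)+O(y^{2k}),\qquad 1\le s\le n.\tag{2.3}$$

For $s=1$ this holds with no error term. If it holds for some $s<n$, then $y_s=u_sP(y)+O(1)$ has a pole of order exactly $k$, by (2.2). Since $P$ vanishes to order at least 2 at infinity, $P(y_s)=O(y^{2k})$. Hence $f^{s+1}=A\circ f^s+O(y^{2k})$. This proves (2.3) and the first assertion.

Since $A^n=-I$, the case $s=n$ reads

$$x_n=P(y)-x+O(y^{2k}),\qquad y_n=-y\bigl(1+O(y^{2k-1})\bigr).$$

The function $P$ is even with a pole of order $k$, so $P(y_n)=P(y)+O(y^{k-1})$. The poles therefore cancel at the next step:

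$$f^{n+1}(x,y)=\bigl(y_n,\,-x_n+cy_n+P(y_n)\bigr)=(0,x)+O(y).\qquad\square$$

Proposition 1.2, with $m(\Sigma_2)=n+1$, now gives the first half of Theorem 1.

**Corollary 2.2.** *The map $f$ is an automorphism.*

**§3. Action on $\mathrm{Pic}(\mathcal X)$.** Let $\pi:\mathcal X\to\mathbf P^2$ be any iterated blowup for which $f_{\mathcal X}$ is biregular. We denote the strict transforms of the lines $\Sigma_i$ by the same symbols. Let $\mathcal B$ consist of $\Sigma_0$ and the exceptional curves of $\pi$. Then $\mathcal B$ is a basis of $\mathrm{Pic}(\mathcal X)$, because $\Sigma_0$ is a basis of $\mathrm{Pic}(\mathbf P^2)$ and each blowup adjoins its exceptional curve as a free generator.

**Proposition 3.1.** *The characteristic polynomial of $f_*$ on $\mathrm{Pic}(\mathcal X)$ is the product of $\chi_{n,k}$ and the characteristic polynomial of a permutation matrix.*

*Proof.* Put $E_s=f_{\mathcal X}^s(\Sigma_2)$, so that $E_0=\Sigma_2$ and $E_{n+1}=\Sigma_1$. The orders of $x$ and $y$ along $E_s$ are the orders of $x_s$ and $y_s$ along $\Sigma_2$. Since $x_1=y$ and $x_{s+1}=y_s$, Lemma 2.1 gives

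$$\mathrm{ord}_{E_1}(x)=1,\qquad \mathrm{ord}_{E_1}(y)=-k,\qquad \mathrm{ord}_{E_s}(x)=-k\quad(2\le s\le n).\tag{3.1}$$

A curve along which $x$ or $y$ has a pole belongs to $\mathcal B$, so $E_1,\dots,E_n\in\mathcal B$. These curves are distinct, since $E_r=E_s$ with $1\le r<s\le n$ would give $\Sigma_2=E_{s-r}\in\mathcal B$.

The automorphism $f_{\mathcal X}$ permutes the curves of $\mathcal X$. By (2.1), it takes the curves not in $\mathcal B\cup\{\Sigma_2\}$ onto the curves not in $\mathcal B\cup\{\Sigma_1\}$. Hence it takes $\mathcal B\cup\{E_0\}$ onto $\mathcal B\cup\{E_{n+1}\}$. It also takes $E_0,\dots,E_n$ to $E_1,\dots,E_{n+1}$, so it permutes the set $\mathcal B-\{E_1,\dots,E_n\}$. Let $S\subset\mathrm{Pic}(\mathcal X)$ be the span of this set. Then $E_1,\dots,E_n$ is a basis of $\mathrm{Pic}(\mathcal X)/S$.

Apart from curves of $\mathcal B$, the divisor of the function $x$ consists of a simple zero along $\Sigma_1=E_{n+1}$. So (3.1) gives

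$$E_{n+1}-k(E_n+\cdots+E_2)+E_1=0\quad\text{in }\mathrm{Pic}(\mathcal X)/S.$$

Thus $f_*$ acts on the quotient by

$$E_1\mapsto E_2\mapsto\cdots\mapsto E_n\mapsto-E_1+k(E_2+\cdots+E_n),$$

which is the companion matrix of $\chi_{n,k}$. $\square$

*Proof of Theorem 1.* After Corollary 2.2, only the entropy remains. By Gromov [G] and Yomdin [Y], the entropy of an automorphism of a projective surface is $\log\rho$, where $\rho$ is its spectral radius on $H^{1,1}(\mathcal X;\mathbf R)$. For a rational surface this space is $\mathrm{Pic}(\mathcal X)\otimes\mathbf R$.

If a linear map preserves a closed convex cone which has interior and contains no line, then its spectral radius is an eigenvalue [Bi]. Since $f_*$ preserves the nef cone, $\rho$ is its largest real eigenvalue. By Proposition 3.1, the eigenvalues are the roots of $\chi_{n,k}$ together with some roots of unity. Finally, $\chi_{n,k}(1)=2-k(n-1)\le0$, so $\lambda_{n,k}\ge1$. Therefore $\rho=\lambda_{n,k}$. $\square$

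The inequality $\chi_{n,k}(1)\le 0$ is strict, and the entropy is positive, unless $n=k=2$. In that case $\chi_{2,2}=(t-1)^2$ and the entropy is zero.

**§4. Other jacobians.** The evenness of $P$ and the sign in $A^n=-I$ were used only to cancel the poles at the end of Lemma 2.1. The proof therefore gives more.

**Theorem 4.1.** *Let $n,k\ge2$ and $\delta\ne0$, and put $A(x,y)=(y,-\delta x+cy)$. Suppose that $A^n=\mu I$ and that no smaller positive power of $A$ is scalar. Let $P(y)=y^{-k}+\sum_{\ell=2}^{k-1}a_\ell y^{-\ell}$ satisfy $P(\mu y)=-\mu P(y)$. Then*

$$f(x,y)=\bigl(y,\,-\delta x+cy+P(y)\bigr)$$

*is an automorphism with entropy $\log\lambda_{n,k}$.*

*Proof.* As before, (2.1) holds and $\Sigma_0$ is not exceptional. For $0<s<n$, the second coordinate of $A^s(1,0)$ is nonzero. Otherwise $(1,0)$ and $A(1,0)=(0,-\delta)$ would be eigenvectors of $A^s$ with the same eigenvalue, and $A^s$ would be scalar. So the induction in Lemma 2.1 gives (2.3), with $P/\delta$ in place of $P$, and the same pole orders. Hence $x_n=\mu(x-P(y)/\delta)+O(y^{2k})$ and $y_n=\mu y+O(y^{2k})$, and

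$$y_{n+1}=-\delta\mu x+\mu P(y)+P(\mu y)+O(y)=-\delta\mu x+O(y).$$

Thus Lemma 2.1 holds for $f$, and Proposition 1.2 and §3 apply without change. $\square$

For example, if $\delta=\epsilon^2$ and $c\in\epsilon C_n$, then $\mu=-\epsilon^n$. The condition on $P$ holds when $\mu^q=-1$ and every exponent $\ell$ occurring in $P$ satisfies $\ell+1\equiv q \pmod{2q}$. This gives [BK, Theorem 9.1], which is stated there without proof, provided that its set $C(\delta,n)$, whose definition is deferred to another paper, is read as $\epsilon C_n$.
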